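# The Complete Fate of a Quantum-Corrected Collapsing Star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta Choudhury and Chakrabarti modelled a collapsing star by multiplying a loop-inspired static metric by an inhomogeneous conformal factor and matching it to Vaidya radiation. Numerical examples led them to propose that the sign of a parameter $\lambda$ separates singular from non-singular collapse. We determine the future of the stellar surface for all initial data and every static seed of positive mass. There are exactly five outcomes. For the original profiles the surface obeys the proposed dichotomy, apart from one static solution and one critical orbit. Near that orbit the black hole mass scales with exponent $1/3$, whatever the profiles. The original $\lambda>0$ spacetime is nevertheless singular, both at its centre and behind an event horizon. For stars with a regular centre we find the sharp condition for a mass-independent curvature bound. We then construct two kinds of collapse that obey such a bound and are future causally geodesically complete. The first forms a black hole of arbitrarily large mass from any collapsing data, and requires a conformal correction of the exterior behind the horizon. The second keeps the exact Vaidya exterior and satisfies the dominant and strong energy conditions, but necessarily requires tuned data.

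## 1 Introduction

General relativity predicts that a sufficiently compact star collapses to a singularity [1], and a quantum theory of gravity is expected to change this prediction. The effective black hole of Ashtekar, Olmedo and Singh shows what the change might look like: its curvature scalars have an upper bound independent of the mass [2]. That geometry is eternal, so it does not say whether a collapsing star respects such a bound.

The dynamical problem has been approached in several ways. One can prescribe a regular Vaidya-type metric [3], or follow dust in an effective theory [4]. Inhomogeneous dust tends to develop shell crossings [5], and limiting-curvature models remain under study [6]. The outcome may also depend on the data, with a power law for the black hole mass at a threshold [7].

For a star with heat flux, the evolution is governed by the junction condition of Santos [8]. Phase-plane studies of its shear-free form have concentrated on metric functions that are products of a function of time and a function of radius [9–11]. Approach to a static star has been treated perturbatively [12], and other singularity-free interiors for the Vaidya metric were proposed in [13].

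Gupta Choudhury and Chakrabarti [14] introduced a non-separable model, with conformal factor $[A(t)+B(r)]^2$. For one family of profiles and one choice of initial data, they found numerically a collapse to zero size when $\lambda=-1$ and a static end state when $\lambda=1$. They proposed that the latter is non-singular and that the model carries the curvature bound of [2].

We solve the fate problem for arbitrary profiles and data, derive the critical exponent, and decide when the curvature bound holds. We then give non-singular models, with proofs of completeness that cover non-radial geodesics and geodesics crossing the surface. As in [14], Einstein's equations define an effective anisotropic fluid with heat flux, and no equation of state is imposed.

## 2 The Static Seed Geometry

We call
$$
d\bar s^2=-f(r)^2dt^2+g(r)^2dr^2+r^2d\omega^2,\qquad 0\le r\le r_0, \tag{2.1}
$$
the seed. Here $f,g$ are smooth and positive, and $d\omega^2$ is the unit sphere. Define
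$$
k=\frac1{g(r_0)},\qquad a=\frac{r_0f'(r_0)}{f(r_0)g(r_0)},\qquad c=a+k,\qquad c_*=\frac{1+k^2}{2k}. \tag{2.2}
$$
We assume that the seed encloses positive mass. This means $0<k<1$, so $c_*>1$.

The quantum-corrected seed of [14] is
$$
g^{-2}=1-\Big(\frac{r_s}r\Big)^{1+\epsilon},\quad f^2=\Big(\frac r{r_s}\Big)^{2\epsilon}g^{-2},\quad r_s=\beta re^{r-r_0},\quad \epsilon=\gamma e^{-2(r-r_0)/3}, \tag{2.3}
$$
with $0<\beta<1$ and $\gamma\ge0$. Writing $\zeta=\gamma(1-\tfrac23\ln\beta)\ge0$, we find
$$
k^2=1-\beta^{1+\gamma},\qquad a=-\frac{r_0}{2k}\big[1-k^2+\zeta(1+k^2)\big]. \tag{2.4}
$$
Thus $c<1$ always, and $c<-1$ whenever $r_0>2k/(1-k)$.

This seed has $g(0)\ne1$, so its Ricci scalar diverges at the centre as $2[1-g(0)^{-2}]/r^2$. The defect can be removed by smoothing the profiles near $r=0$, which leaves (2.4) unchanged.

## 3 Construction of the Time-evolving Star

The interior and exterior metrics are
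$$
ds_-^2=\Omega^2d\bar s^2,\qquad \Omega=A(t)+B(r), \tag{3.1}
$$
$$
ds_+^2=-F\,du^2-2\,du\,dY+Y^2d\omega^2,\qquad F=1-\frac{2M(u)}Y. \tag{3.2}
$$
They are joined at the surface $\Sigma$ given by $r=r_0$. The function $B$ enters the matching through the signed length
$$
b=kr_0^2B'(r_0).
$$
The choice in [14] is $B=\alpha e^{\lambda(r_0-r)}$ with $\alpha>0$, for which $b=-kr_0^2\alpha\lambda$.

### 3.1 Boundary Matching Conditions

Let $R=r_0\Omega(t,r_0)$ be the areal radius of $\Sigma$. A dot denotes differentiation with respect to $\eta=f(r_0)t/r_0$, and proper time on $\Sigma$ obeys $d\tau=R\,d\eta$. Put
$$
z=\frac bR,\qquad U=\frac{dR}{d\tau}=\frac{\dot R}R,\qquad \Gamma=k+z,\qquad w=U+\Gamma .
$$
Here $\Gamma$ is the normal derivative of the areal radius. The variable $w$ is proportional to the outgoing null expansion, and is the horizon function of Ivanov [15].

Continuity of the metric and of the angular extrinsic curvature gives $du/d\tau=1/w$ and
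$$
\frac{2M}R=1+U^2-\Gamma^2. \tag{3.3}
$$
The remaining condition equates the acceleration of $\Sigma$ on its two sides. This is $(a+z)/R$ inside and $w^{-1}(dw/d\tau+M/R^2)$ outside. Hence
$$
\dot z=z(z+k-w),\qquad \dot w=(2z+c)w-\tfrac12(1+w^2). \tag{3.4}
$$
Eliminating $w$ recovers the equation of [14] for $T=R/r_0$. The separable model corresponds to the invariant line $z=0$. Differentiating (3.3) gives
$$
M_u=Uw^2(a+2z). \tag{3.5}
$$

To study $R\to0$ we also use $P=Rw$ and a time $\sigma$ with $d\eta=2R\,d\sigma$:
$$
R_\sigma=2R(P-b-kR),\qquad P_\sigma=P^2+2(b+aR)P-R^2. \tag{3.6}
$$

### 3.2 Continuation through the Horizon

At $w=0$ we have $\dot w=-1/2$. So $w$ vanishes at most once, at a time $\eta_H$, and is negative afterwards. As $\eta\uparrow\eta_H$, $u\to\infty$. The surface then crosses an event horizon, leaving a black hole of mass $M_H=R(\eta_H)/2$.

Following Israel's method [16], substitute $du=d\tau/w$ and $Y=R+ws$ in (3.2). This gives
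$$
ds_+^2=-W d\tau^2-2\,d\tau\,ds+Y^2d\omega^2,\qquad W=1+\frac{2(a+z)s}R-\frac{2Ms^2}{R^2Y}. \tag{3.7}
$$
The metric is smooth for $s\ge0$, $Y>0$, and matches the interior at $s=0$, including when $w=0$. We extend $\eta$ to the exterior as a function of $\tau$.

## 4 Fate of the Collapse

On the line $U=0$, Eq. (3.4) gives
$$
2\dot U=2\dot w=Q(w),\qquad Q(w)=3w^2+2(a-k)w-1. \tag{4.1}
$$
The static solutions are therefore $S_\pm=(z_\pm,w_\pm)$, where
$$
w_\pm=\tfrac13\Big[k-a\pm\sqrt{(k-a)^2+3}\Big],\qquad z_\pm=w_\pm-k. \tag{4.2}
$$
Such a point represents a star when its $z$ has the sign of $b$.

**Result 1.** *Let $b\ne0$. Every solution of the matching equations has exactly one of the following futures.*

1. *Crush. Here $b>0$, $w$ is eventually negative, and $R\to0$ in finite time with $\dot R\to-3b$.*
2. *Hidden static star. Here $b<0$, $w$ is eventually negative, and the solution converges exponentially to $S_-$.*
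3. *Critical collapse. Here $b>0$, $w$ stays positive, and $R\to0$ in finite time with $\dot R\to-b$ and $2M/R\to2/3$. There is exactly one such orbit.*
4. *Visible static star. The solution tends to $S_+$. Apart from $S_+$ itself, this happens only for $b<0$ and $c>c_*$, and then on exactly two orbits.*
5. *Dispersal. Here $w$ stays positive and $R\to\infty$. Such solutions exist if and only if $c\ge1$.*

The proof uses four observations and standard theorems on planar flows [17].

**(a) Equilibria.** At $S_\pm$ the Jacobian of (3.4) has
$$
\det=\frac{z(1+3w^2)}{2w},\qquad \operatorname{tr}=\frac{(w-k)^2+1-k^2}{2w}.
$$
Since $w_-<0$ and $z_-<0$, $S_-$ is a sink. Since $Q(k)=2k(c-c_*)$, $S_+$ is a source with $z_+>0$ for $c<c_*$, and a saddle with $z_+<0$ for $c>c_*$. The origin $O$ of (3.6) is a saddle, with eigenvalue $-2b$ along $R$ and $2b$ along $P$.

**(b) There are no periodic orbits.** A periodic orbit would lie in an open quadrant of the $(z,w)$ plane. Dulac's criterion excludes this, because
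$$
\partial_z\Big(\frac{\dot z}{z^2w}\Big)+\partial_w\Big(\frac{\dot w}{z^2w}\Big)=\frac{(w-k)^2+1-k^2}{2z^2w^2}>0.
$$

**(c) Forward orbits with $P<0$ are bounded in the $(R,P)$ plane.** The inequality $\dot R<|b|-kR$ bounds $R$. For bounded $R$ and sufficiently negative $P$, we have $P_\sigma>0$.

**(d) A bounded forward orbit of (3.6) that stays in $R>0$, $bP>0$ converges to $O$ or to a static solution.** Its limit set is compact and invariant. This set contains no point with $P=0<R$, where the flow crosses the boundary of the quadrant. It contains no point of the half-axis $R=0$, $bP>0$, which is an unbounded orbit.

If the limit set contained $O$ and another point, the Butler–McGehee lemma would force it to meet both invariant manifolds of $O$ away from $O$. One of these lies in $R=0$, so this is impossible. If it does not contain $O$, the Poincaré–Bendixson theorem and (b) show that it contains a static solution. In this quadrant that solution is a sink or a source. The orbit converges to it in the first case and coincides with it in the second.

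### 4.1 Case I: $b>0$ ($\lambda<0$)

Suppose that $P$ becomes negative. Then $\dot R<-b$, so by (c) the radius reaches zero at finite $\eta$, as $\sigma\to\infty$. Since $P_\sigma=P(P+2b)+o(1)$, the bounded function $P$ tends to $0$ or $-2b$. It cannot tend to $0$, because $P_\sigma<0$ near $O$ when $P<0$. Thus $\dot R=P-b-kR\to-3b$, which is outcome 1.

Suppose next that $P$ stays positive and $R$ is bounded. For large $P$, Eq. (3.6) gives $\dot R>0$ and $0<d\ln P/d\ln R<1$, so $P$ is bounded too. By (d), the orbit is the source $S_+$ or the unique branch of the stable manifold of $O$ in $R>0$. Substitution in (3.6) shows that this branch is
$$
P_c(R)=\frac{R^2}{6b}+O(R^3). \tag{4.3}
$$
Along it $\dot R\to-b$, and
$$
1-\frac{2M}R=\frac{P(2b+2kR-P)}{R^2}\to\frac13 .
$$
This is outcome 3.

Finally, suppose that $P$ stays positive and $R$ is unbounded. At a local maximum of $R$ we have $w=k+z$ and $Q(w)\le0$, which requires $c<c_*$. In that case $\dot w<0$ on the segment $z=0$, $0\le w\le k$. Every orbit passing sufficiently near $(0,k)$ therefore reaches $w<0$.

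It follows that the values of $R$ at its local maxima are bounded. Hence $R$ eventually increases to infinity, and $z\to0$. The variable $w$ is bounded, since $\dot w<0$ for large $w$, so the solution exists for all later $\eta$. If $c<1$, Eq. (3.4) would eventually bound $\dot w$ above by a negative constant, contradicting $w>0$. Thus $c\ge1$, and we have outcome 5.

### 4.2 Case II: $b<0$ ($\lambda>0$)

Suppose that $P$ becomes negative. The stable manifold of $O$ now lies in $R=0$. By (c) and (d), the orbit converges to the hyperbolic sink $S_-$, which is outcome 2.

Suppose that $w$ stays positive. The orbit is bounded in $(z,w)$, because $\dot z>0$ for $z\le-k$ and $\dot w<0$ for $w\ge\max(0,2c)$. The off-diagonal entries of the Jacobian, $-z$ and $2w$, are positive. Consequently, once $\dot z$ and $\dot w$ are both non-negative or both non-positive, they remain so. If that never happens, neither changes sign.

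Both variables are thus eventually monotone, and the orbit converges to an equilibrium. If the limit has $z<0$, it is the saddle $S_+$, whose two stable branches give outcome 4. Otherwise $z=0$ and $w^2-2cw+1=0$, which requires $c\ge1$ and gives outcome 5.

Conversely, for $c\ge1$ the equilibrium $(0,c+\sqrt{c^2-1})$ has the negative transverse eigenvalue $k-w$. Dispersing orbits then exist for either sign of $b$. This completes the proof.

### 4.3 The Quantum-Corrected Profiles

For the seed (2.3) we have $c<1$. If $\lambda<0$, the surface is crushed for all data except $S_+$ and the critical orbit. If $\lambda>0$, all data lead to
$$
T\to T_\infty=\frac{\alpha\lambda r_0k}{k-w_-}. \tag{4.4}
$$
These conclusions hold also at $\gamma=0$, so the collapse is halted by $B(r)$ and not by $\epsilon$.

As a check, take $\lambda=1$, $\beta=1/2$, $r_0=4$ and neglect $\gamma$. Then $T_\infty=\alpha\sqrt{48/5}$, which equals the initial value $T=10$ of [14] at $\alpha\approx3.23$. This agrees with the change between $\alpha=3.2$ and $3.3$ reported there.

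The $\lambda>0$ spacetime of [14] is nevertheless singular in two places. The conformal factor only divides the leading central divergence of Section 2 by $\Omega^2$. Moreover, $w_-<0$, so an initially untrapped surface crosses the event horizon. Rays emitted just afterwards reach $Y=0$ at the finite affine distance $s=R/|w|$, where the Kretschmann scalar $48M^2/Y^6$ diverges. We remove this second singularity in Section 7.

## 5 Formation of Small Black Holes for $\lambda<0$

The critical orbit loses all its mass without its surface becoming trapped, as in the separable solution of [18]. Here it acts as a threshold with a universal exponent.

**Result 2.** *Let $b>0$, and let a $C^1$ family of initial data cross the critical orbit transversally at $p=p_*$. On one side of $p_*$,*
$$
M_H=C\,|p-p_*|^{1/3}\,[1+o(1)],\qquad C>0. \tag{5.1}
$$
*On the other side the surface bounces.*

Near $O$, Eq. (3.6) takes the form $R\,dP/dR=G(R,P)$, with $G$ analytic and $G_P(0,0)=-1$. Fix a small radius $R_1$ and put $D=P_c-P$. By transversality, $D_1=D(R_1)$ has a simple zero at $p_*$.

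Take $D_1>0$. Until the horizon is reached, $0\le P<P_c=O(R^2)$. The mean value theorem gives
$$
R\frac{dD}{dR}=[-1+R\,e_p(R)]\,D,
$$
where $e_p$ is uniformly bounded and converges pointwise as $p\to p_*$. So $RD$ stays comparable to $R_1D_1$ as $R$ decreases, and $P$ must vanish at some $R_H>0$. At that point
$$
R_HP_c(R_H)=R_1D_1\exp\Big(-\int_{R_H}^{R_1}e_p\,dR\Big).
$$
Thus $R_H\to0$, and the exponential has a positive limit by dominated convergence. The left side is asymptotic to $R_H^3/(6b)$, which proves (5.1).

If $D_1<0$, then $P>P_c$ for as long as $R$ decreases. By Result 1 this decrease cannot continue indefinitely, so the surface bounces.

For $b>0$, the factor $\Omega$ vanishes on inner shells before it vanishes on $\Sigma$. The following condition ensures that those shells cannot influence the surface. Define
$$
x=\frac{f(r_0)}{r_0}\int_r^{r_0}\frac gf\,dr,\qquad \Delta(x)=r_0[B(r_0)-B(r)].
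$$
Radial light rays have $|dx/d\eta|=1$, and $\Delta'(0)=b$. Choose $R_1/b$ so small that $P_c<kR$ on $(0,R_1]$, and start at $R=R_1$ with $P\le P_c$. Then $\dot R<-b$ at all later times.

Suppose that $\Delta<R_1$ and $\Delta(x)\le bx$. Then $\Omega>0$ initially. In the causal past of the surface at time $\eta$,
$$
r_0\Omega\ge R(\eta-x)-bx\ge R(\eta)>0.
$$
The exponential profile satisfies both conditions for sufficiently negative $\lambda$, because $\Delta$ is then concave and $\Delta/b\le1/(kr_0|\lambda|)$.

## 6 A Mass-Independent Curvature Bound for $\lambda>0$

From now on $b=-L<0$. We assume that the seed and $B$ are smooth at the centre and that $B(r)\ge B(r_0)$. Thus
$$
r_0\Omega=R+L\varphi(r),\qquad \varphi\ge0,\quad \varphi(r_0)=0,\quad \varphi'(r_0)=-\frac1{kr_0}. \tag{6.1}
$$
In this section, constants $C$ depend only on the seed and on $\varphi$. We call data *collapsing* if $U\le0<w$. Collapsing data near $(z,w)=(0,0)$ produce arbitrarily large $M_H$.

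Let $|\mathrm{Riem}|$ be the largest curvature component in the comoving orthonormal frame.

**Result 3.** *Consider collapsing data.*

*(a) If $c\le-1$, then $|\mathrm{Riem}|\le C/L^2$ throughout the star at all later times, whatever its mass.*

*(b) If $c>-1$ and a horizon forms, then $|\mathrm{Riem}|\le CM_H^4/L^6$. This is sharp. As $L/M_H\to0$, the radius and the interior Ricci scalar of the surface at its first bounce behind the horizon satisfy*
$$
R_b\sim\frac{27L^2}{2\mu M_H},\qquad \mathcal R_b\sim9\Big(\frac{2\mu}{27}\Big)^4\frac{M_H^4}{L^6},\qquad \mu=\exp\int_0^\infty\frac{2a\,dy}{y^2+2cy+1}. \tag{6.2}
$$

For fixed profiles, a mass-independent bound therefore holds exactly when $c\le-1$. For $c>-1$, a bound at the Planck length $\ell_P$ requires $L\gtrsim\ell_P^{1/3}M_H^{2/3}$. At this borderline $R_b$ is of order $(\ell_P^2M_H)^{1/3}$, the scale of the transition surface in [2].

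To prove the result, note that $r_0\Omega\ge R$ and that $\ddot R/R=\dot U+U^2$ is quadratic in $(z,w)$. The conformal transformation law of the Riemann tensor then gives
$$
|\mathrm{Riem}|\le C\,\frac{1+z^2+w^2}{R^2}=C\,\frac{z^2(1+z^2+w^2)}{L^2}. \tag{6.3}
$$
Collapsing data have $-k<z<0$ and $0<w<k$. While $w>0$, the inequalities of Section 4.2 preserve $z>-k$ and $w\le\max(k,2c)$. Hence $|\mathrm{Riem}|\le C/L^2$ up to the horizon, and $\delta=L/(2M_H)\le k$.

### 6.1 Seeds with $c\le-1$

Put $w_0=c+\sqrt{c^2-1}\in[-1,0)$. On $w=w_0$ we have $\dot w=2zw_0>0$, so $w>w_0$ always. On $\Gamma=w_0$ we then have $U>0$ and $\dot z>0$. Also $\dot w<0$ for $w\ge0$. The orbit therefore stays in the fixed box
$$
w_0<w<k,\qquad w_0<\Gamma<k. \tag{6.4}
$$
Together with (6.3), this proves (a).

### 6.2 Seeds with $c>-1$

We follow the orbit from $(z,w)=(-\delta,0)$. Compact subsets of the basin of a sink have bounded forward orbits, so only small $\delta$ needs attention.

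*Initial infall.* Fix a large number $N$. On $z=0$, $w\le0$, we have $\dot w<0$ and
$$
\frac{d\ln R}{dw}=-\frac{2(w-k)}{w^2-2cw+1}.
$$
Integration gives $Rw^2\to2\mu M_H$ as $w\to-\infty$. By continuous dependence, our orbit reaches $w=-N$ with $z=O(\delta)$ and
$$
Rw^2=2M_H[\mu_N+o(1)],
$$
where $\mu_N\to\mu$ as $N\to\infty$. During this stage $U<0$.

*The bounce.* Define $y=|w|+2|z|$, $\vartheta=z/w$ and $I=Ry^3/|w|$. These definitions imply
$$
|w|=\frac IL\frac{\vartheta}{(1+2\vartheta)^3},\qquad R=\frac{L^2}I\frac{(1+2\vartheta)^3}{\vartheta^2}, \tag{6.5}
$$
and Eq. (3.4) gives
$$
\frac{\dot I}I=-k-c+\frac1{2w}-\frac{3(2cw+4kz-1)}{2y},\qquad \frac{\dot\vartheta}\vartheta=\frac y2-a+\frac1{2w}. \tag{6.6}
$$
Let $I_0,\vartheta_0$ be the values on first reaching $w=-N$, so that $I_0=2M_H[\mu_N+o(1)]$. Follow the orbit while
$$
w\le-N,\qquad \vartheta\le2,\qquad I_0/2\le I\le2I_0.
$$
For large $N$, we have $|\dot I/I|\le C$ with $C$ independent of $N$, and
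$$
\dot\vartheta\ge\frac{\vartheta y}4\ge\frac{I_0\vartheta^2}{200L}.
$$
This stage lasts at most $200L/(I_0\vartheta_0)\le200/N$. Hence $I=I_0[1+O(1/N)]$, and the restriction on $I$ is never reached.

Nor can the stage end at $w=-N$. There (6.5) would give $z=O(\delta)$, and so $\dot w<0$. It therefore ends at $\vartheta=2$.

Now $U=|w|(\vartheta-1)-k$ is negative for $\vartheta\le1$ and positive at $\vartheta=2$. Its first zero has $\vartheta=1+O(1/N)$, so
$$
R_b=\frac{27L^2}{I_0}\,[1+O(1/N)].
$$
Letting $\delta\to0$ and then $N\to\infty$ proves the first formula in (6.2).

At the bounce the conformal law for the Ricci scalar and Eq. (4.1) give
$$
R^2\mathcal R=6\ddot R/R+O(1+|z|)=9z^2+O(1+|z|).
$$
This proves the second formula. Up to the bounce, (6.5) gives $|z|,|w|\le CM_H/L$, so (6.3) yields the stated bound.

*Later evolution.* During the following expansion, $z<w<0$ and $|z|$ decreases, so the bound persists. If $U$ vanishes again, (4.1) places the orbit on the segment $U=0$, $w_-\le w\le0$. This is a fixed compact subset of the basin of $S_-$, so $|\mathrm{Riem}|\le C/L^2$ from then on. This proves (b).

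## 7 Completeness and Energy Conditions

We now consider the whole spacetime to the future of an initial value of $\eta$. The matched metric is $C^{1,1}$ in Gaussian coordinates at $\Sigma$, so geodesics continue uniquely across it. In both models below, $z$, $w$, $R$ and $1/R$ are bounded along each solution.

Suppose that a future-inextendible causal geodesic has finite affine length. A prime now denotes its affine derivative. Let $J$ be its angular momentum, and let $\varkappa=1$ or $0$ according as it is timelike or null. Put
$$
V=\varkappa+J^2/(\text{areal radius})^2.
$$
Constants in the geodesic estimates may depend on the solution and the geodesic. We use two facts.

**(A)** *At each exit from the star, the exterior value of $\tau'$ is at most $\sqrt V$. If $\tau'$ is uniformly bounded on the exterior segments, then $\eta$ has a finite limit.*

On $\Sigma$, let $\mathcal E$ and $\Pi$ be the comoving energy and outward momentum, so that $\mathcal E^2-\Pi^2=V$. The interior value of $\tau'$ is $\mathcal E$, and the exterior value is $\mathcal E-\Pi$. At an exit $\Pi\ge0$, which gives the first statement. At an entry $\Pi\le0$, so the interior value does not exceed the exterior one. Inside the star,
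$$
(\Omega^2f^2t')'=\varkappa\,\partial_t\ln\Omega
$$
is bounded. Hence $\tau'$ is bounded throughout, however often the geodesic crosses $\Sigma$.

**(B)** *If $\eta\to\eta_1<\infty$, the geodesic ends in the exterior, with $s\to\infty$ if $w(\eta_1)\ge0$ and $Y\to0$ if $w(\eta_1)<0$.*

Use $r-r_0$ inside and $s$ outside as a radial coordinate. On compact sets a causal curve can decrease it only at a bounded rate with respect to $\eta$. It therefore has a limit. Any limit other than those stated would give the geodesic an endpoint and allow it to be extended.

### 7.1 A Non-singular Black Hole

Let $c<-1$. Equations (3.3) and (6.4) give, uniformly over collapsing data,
$$
0<1-\max(k^2,w_0^2)\le\frac{2M}R\le C,\qquad R\ge\frac L{1+k}. \tag{7.1}
$$
We can thus fix a small multiple $\ell$ of $L$ such that $\ell^2M/R^3<1$ on $\Sigma$ for all these data.

Choose a smooth function $\chi\ge1$ with $\chi(x)=1$ for $x\le1$ and $\chi(x)=x$ for $x\ge2$. Replace the exterior by
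$$
\Xi^2ds_+^2,\qquad \Xi^2=\chi(\ell^2M/Y^3). \tag{7.2}
$$
Since $Y\ge R$ when $w\ge0$, this changes nothing outside the horizon or near $\Sigma$. Removing a singularity by a conformal factor is an idea of Narlikar and Kembhavi, developed for black holes and null shells by Bambi and collaborators [19]. Tying the factor to the Weyl curvature $M/Y^3$ will make the bound uniform in the mass.

**Result 4.** *For $c<-1$ and any collapsing data, the spacetime with exterior (7.2) contains a black hole and is future timelike and null geodesically complete. The star converges to $S_-$. Each scalar polynomial homogeneous of degree $n$ in the Riemann tensor is bounded by a constant times $L^{-2n}$, independently of the data and the mass.*

This applies to the profiles of [14], smoothed at the centre, whenever $\lambda>0$ and $r_0>2k/(1-k)$. The horizon and the end state follow from Result 1.

*Curvature.* Result 3 covers the star. Where $\ell^2M/Y^3<1$, the polynomial invariants are those of the Vaidya metric, which are multiples of $(M/Y^3)^n$.

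Elsewhere $w<0$. With $dv=d\tau/|w|$, the metric is
$$
\Xi^2(-F\,dv^2+2\,dv\,dY+Y^2d\omega^2). \tag{7.3}
$$
Equations (3.4), (3.5) and (6.4) bound $M_v$ and $MM_{vv}$ uniformly. At a point $(v_1,Y_1)$ put $M_1=M(v_1)$ and $\xi=M_1/Y_1$. Since $Y_1\le R$, Eq. (7.1) bounds $\xi$ below.

Rescale by $Y=Y_1\hat Y$, $v=v_1+Y_1\hat v/\xi$ and $M=M_1\hat M$. The metric becomes
$$
\frac{\Xi^2Y_1^3}{M_1}\Big[-\Big(\frac1\xi-\frac{2\hat M}{\hat Y}\Big)d\hat v^2+2\,d\hat v\,d\hat Y+\hat Y^2\xi\,d\omega^2\Big].
$$
At the chosen point, $\hat M_{\hat v}=\xi^{-2}M_v$ and $\hat M_{\hat v\hat v}=\xi^{-4}MM_{vv}$ are bounded. So are the curvature of $\xi\,d\omega^2$ and the first two rescaled derivatives of $\ln\Xi$. In a suitable orthonormal frame, all curvature components are therefore at most $CM_1/(\Xi^2Y_1^3)\le2C/\ell^2$.

*Completeness.* An exterior causal geodesic with $\tau'=0$ at some point is a radial ray along $\partial_s$. Its affine length $\int\Xi^2ds$ is infinite. We may thus assume $\tau'>0$.

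For $w<0$, put $K=\Xi^2Yv'>0$ and $\nu=-Y\partial_Y\ln\Xi$. The geodesic equation and the normalization in (7.3) give
$$
K'=\varkappa\Big(\nu-\frac12\Big)+\frac{J^2}{2\Xi^2Y^2}-\frac{4M-Y}{2\Xi^2Y^3}K^2,\qquad \frac{2Y'}Y=\frac{FK}{\Xi^2Y^2}-\frac VK. \tag{7.4}
$$
All coefficients of powers of $K$ here are bounded. There are three cases.

(i) Suppose $\eta\to\infty$. Since $w_+w_-=-1/3$ and $w_++w_->0$, we have $w_-^2<1/3$. As $2M/R\to1-w_-^2$, eventually $Y\le R<3M$, and so $K'\le C$. By (A), $K$ is bounded at every exit, and hence on all exterior segments. Then $\tau'=|w|K/(\Xi^2Y)$ is bounded there, and (A) contradicts $\eta\to\infty$.

(ii) Suppose $\eta\to\eta_1$ with $\eta_H<\eta_1<\infty$. By (B), $Y\to0$, so eventually $\nu=3/2$ and $-CK^2\le K'\le C$. Both $K$ and $1/K$ are bounded on a finite affine interval. Equation (7.4) then bounds $Y'/Y$, a contradiction.

(iii) Suppose $\eta\to\eta_1\le\eta_H$. By (B), $s\to\infty$, with $w>0$ and $\Xi=1$. Before the horizon $U\le0$ persists, because $\dot U=\dot w<0$ on $U=0$. Since $a+2z<0$, Eq. (3.5) gives $M_u\ge0$.

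The energy $E=Fu'+Y'$ satisfies
$$
E'=-M_uu'^2/Y\le0,\qquad V=u'(2E-Fu').
$$
Also $F=w(\Gamma-U)+2Mws/(RY)\ge2Mws/(RY)$. With $h=1/\tau'$, these relations imply $s\tau'\le CY$ and $Vwh\le C$. The geodesic equations of (3.7) now give
$$
2s'=Vh-W\tau'\le C(1+s+h),\qquad h'=-\frac{W_s}2+\frac{wJ^2h^2}{Y^3}\le C(1+s+h).
$$
Gronwall's inequality bounds $s$. This last contradiction proves Result 4.

### 7.2 A Non-singular Star Obeying the Energy Conditions

The preceding model emits negative energy before crossing the horizon, since $M_u\ge0$. We now keep the exact Vaidya exterior and seek positive energy.

Outcomes 1 and 3 are singular, because $M/R^3$ diverges. For collapsing data, outcome 2 is singular by the argument of Section 4.3. A non-singular collapse that does not disperse must therefore lie on the stable manifold of $S_+$, with $b<0$ and $c>c_*$. One parameter of the data has to be tuned.

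**Result 5.** *Assume (6.1) and $c>c_*$. There is an orbit that contracts monotonically, with positive luminosity, from arbitrarily large mass to the radius $L/(k-w_+)$. Its spacetime is future timelike and null geodesically complete, and its polynomial curvature invariants have bounds independent of the initial mass. The seed can be chosen so that the dominant and strong energy conditions hold everywhere.*

*The orbit.* Put $w_1=c-\sqrt{c^2-1}$. At $S_+$ we have $w_+^2-2cw_++1=4z_+w_+<0$, so $w_1<w_+$. Consider the rectangle
$$
z_+<z<0,\qquad w_1<w<w_+. \tag{7.5}
$$
The stable eigenvector of $S_+$ has components of opposite sign, because the off-diagonal Jacobian entries are positive. One stable branch therefore approaches $S_+$ from this rectangle. The side $z=0$ is invariant and the flow points outward on the other three sides, so the branch has always been inside.

There $U<z_+-z<0$. The contraction is thus monotone, and $R\to\infty$ in the past. So does the mass, since $2M/R\ge1-k^2$. Moreover,
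$$
a+2z>a+2z_+=\frac{1+w_+^2}{2w_+}-k>0,
$$
and (3.5) gives $M_u<0$. The curvature bounds follow from (6.3), (7.5) and $Y\ge R$.

*Completeness.* In the exterior $F\ge w(\Gamma-U)\ge w_1^2$. For $Z=Fu'$, the geodesic equations give
$$
Z'=\frac{MV}{Y^2}-\frac{FJ^2}{Y^3}-\frac{2M'}{FY}Z,\qquad (Z+2Y')'=-\frac{MV}{Y^2}+\frac{FJ^2}{Y^3}.
$$
The integral of $|M'|$ is at most the initial mass. By (A) and Gronwall's inequality, $Z$ is bounded on all exterior segments, so $\eta$ has a finite limit. The second equation then bounds $Y$, contradicting (B).

*Energy conditions.* For $1/2<k<1$, take
$$
g^{-2}=1-(1-k^2)\frac{r^2}{r_0^2},\qquad f=1+\frac{a\,(k-1/g)}{1-k^2},\qquad \varphi=\frac1{2k}\Big(1-\frac{r^2}{r_0^2}\Big).
$$
At $a=c_*-k$ this seed is the constant-density Schwarzschild star, for which
$$
\rho>0,\qquad 0\le\frac p\rho=\frac{1-kg}{3kg-1}\le\frac{1-k}{3k-1}<1.
$$
It satisfies the dominant and strong energy conditions strictly.

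Now let $a\downarrow c_*-k$. The rectangle (7.5) shrinks to $(0,k)$, where $z=U=\dot U=0$. The comoving components of $(R/r_0)^2T_{\mu\nu}$ are continuous functions of $(r,z,w,a)$. They therefore converge to those of the Schwarzschild star, uniformly over the star and its whole history. Both conditions thus hold for $a$ slightly above $c_*-k$. They hold outside because $M_u<0$. This proves Result 5.

## 8 Conclusion

The motion of the surface in the model of [14], and in its extension to any seed of positive mass, is determined by $k$, $c$, $b$ and the initial data. We have found all five possible futures. For $\lambda<0$ there is a critical collapse with limiting compactness $2/3$ and mass exponent $1/3$. For $\lambda>0$ the original star settles down behind a horizon, and its spacetime remains singular.

Once the centre is regular, fixed profiles give a mass-independent curvature bound exactly when $c\le-1$. For $c<-1$, a conformal correction behind the horizon makes every collapse future complete. With an unmodified Vaidya exterior, non-singular collapse to a static star requires tuning, but is compatible with the dominant and strong energy conditions.

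These statements concern the family (3.1). In particular, the exponent is universal within that family, and we have not studied perturbations that leave it. Neither $B(r)$ nor the correction (7.2) has been derived from loop quantum gravity. Result 3 gives a quantitative condition that such a derivation would have to meet.
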